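# A short proof of the characterization of exchangeable exogenous shock models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mai, Schenk and Scherer determined when $\prod_k g_k(u_{(k)})$ is a copula, and showed that every such copula comes from independent shocks. We give a short, self-contained proof of their full theorem, with no regularity assumption on the $g_k$. Their inequalities are the finite differences of a single sequence, and their monotonicity conditions are the finite differences of its logarithm. The estimate $|\log(1+x)-x|\le x^2$ and a telescoping sum lead from the first to the second. The same argument gives the shock representation without exchangeability.

## 1. The theorem and previous work

Throughout, "increasing" means non-decreasing, and $[d]=\{1,\dots,d\}$ with $d\ge2$. Let $g_1,\dots,g_d:[0,1]\to[0,1]$ be arbitrary functions with $g_1(u)=u$ and $g_k(1)=1$. Put

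$$C(u_1,\dots,u_d)=\prod_{k=1}^d g_k(u_{(k)}),$$

where $u_{(1)}\le\dots\le u_{(d)}$ are the ordered arguments.

Let $\mathcal D$ be the set of continuous increasing functions $F:[0,1]\to[0,1]$ with $F(1)=1$ and $F>0$ on $(0,1]$. These are distribution functions, possibly with an atom at $0$.

Call a pair of integers $(j,k)$ *admissible* if $j\ge1$, $k\ge0$ and $j+k\le d$. For such a pair and $u,v\in(0,1]$, define

$$G_{j,k}(u,v)=\sum_{i=0}^j(-1)^i\binom ji\prod_{l=1}^i g_{k+l}(u)\prod_{l=i+1}^j g_{k+l}(v),$$

$$H_{j,k}(u)=\prod_{i=0}^{j-1}g_{k+1+i}(u)^{(-1)^i\binom{j-1}{i}},\qquad H_{j,k}(0)=\lim_{u\downarrow0}H_{j,k}(u).$$

The assertion $H_{j,k}\in\mathcal D$ includes the assertion that these expressions are defined.

**Theorem 1** (Mai, Schenk and Scherer [5, Theorem 1.1]). *The following are equivalent.*

- **(i)** *$C$ is a copula.*
- **(ii)** *$G_{j,k}(u,v)\ge0$ for all admissible $(j,k)$ and all $0<u<v\le1$.*
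- **(iii)** *$H_{j,k}\in\mathcal D$ for all admissible $(j,k)$.*
- **(iv)** *$H_{m,d-m}\in\mathcal D$ for $m=1,\dots,d$.*

*In this case $C$ is the distribution function of the vector*

$$X_k=\max\{Z^E:k\in E\},\qquad k\in[d],\tag{1}$$

*where the shocks $Z^E$, $\emptyset\ne E\subseteq[d]$, are independent and $Z^E\sim H_{|E|,d-|E|}$.*

### Previous work

Shock models of this kind go back to Marshall and Olkin [8]. The case $d=2$ is treated by Durante, Kolesárová, Mesiar and Sempi [2], and the case $g_2=\dots=g_d$ by Durante, Quesada-Molina and Úbeda-Flores [3].

For power functions $g_k$, the theorem characterizes exchangeable Marshall–Olkin copulas by $d$-monotone sequences; see Mai and Scherer [6] and Ressel [9]. Shenkman [11] simplified the proof of that special case. Bu, Thapa and Zhao [1, Appendix A] recently gave a self-contained proof of the related lack-of-memory characterization, which also concerns exponential shocks only. Scherer and Sloot [10] extended the characterization in [5] to non-exchangeable models.

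I know of no earlier proof of the full theorem that is simpler than the original one [5, Appendix B]. That proof obtains positivity and continuity of the $g_k$ by induction on $k$. It then proves the main implication (ii)⇒(iii) by induction on $j$. The induction step uses:

- a decomposition of $G_{j,k}$ with a modified function $\tilde g_{k+1}$;
- an auxiliary shock model, and a bound on the probability that two of its shocks fall in one interval;
- two further inductions giving Lipschitz bounds;
- a concluding argument by contradiction.

### What is new

The contribution is the proof. All the machinery just listed is replaced by one convexity bound, (3), and one identity, (4), to which the estimate for the logarithm is applied. This gives positivity, continuity and monotonicity for all $(j,k)$ at once, with no induction on $j$ or $k$. No result from the cited literature is used.

Several ingredients have precedents. The reading of $G_{j,k}$ as a box probability, the use of second differences for regularity, and formula (6) appear in [5]. So does the principle that a quadratic error cannot obstruct monotonicity, for which [5] credits [2]. Replacing $\log(1+x)$ by $x$ in a product of many factors close to $1$ is a classical device in the theory of infinite divisibility [4].

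## 2. Proof of Theorem 1

For a finite sequence $a=(a_i)$ write $\nabla a_k=a_k-a_{k+1}$, so that

$$\nabla^ja_k=\sum_{i=0}^j(-1)^i\binom ji a_{k+i}.$$

For $j\ge1$, the operator $\nabla^j$ annihilates constants, and $|\nabla^ja_k|\le2^j\max_i|a_i|$.

Given $0<u<v\le1$, consider the sequence

$$c_i=C(\underbrace{u,\dots,u}_{i},\underbrace{v,\dots,v}_{d-i})=\prod_{l\le i}g_l(u)\prod_{l>i}g_l(v),\qquad 0\le i\le d.$$

Taking out common factors gives

$$\nabla^jc_k=G_{j,k}(u,v)\prod_{l\le k}g_l(u)\prod_{l>k+j}g_l(v).\tag{2}$$

We pass through the condition

$$\nabla^jc_k\ge0\quad\text{for all admissible }(j,k)\text{ and all }0<u<v\le1.\tag{M}$$

We show that each of (i) and (ii) implies (M), that (M) implies both (ii) and (iii), and that (iv) implies (i). Since (iv) is part of (iii), this proves the equivalences.

### Step 1. Each of (i) and (ii) implies (M)

Under (ii), use (2). Under (i), inclusion–exclusion and the symmetry of $C$ show that $\nabla^jc_k$ is the probability of the box $[0,u]^k\times(u,v]^j\times[0,v]^{d-k-j}$.

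### Step 2. (M) implies (ii)

Put $\varepsilon=1-u/v$. By (M) with $j=1,2$, the successive drops $c_i-c_{i+1}$ are non-negative and non-increasing. The first drop equals $\varepsilon c_0$, because $g_1$ is the identity. Hence

$$(1-d\varepsilon)\,c_0\le c_i\le c_0,\qquad 0\le i\le d.\tag{3}$$

Call the pair $u<v$ *close* if $d\varepsilon\le\frac12$. For a close pair, (3) with $i=d$ gives

$$\prod_{l=1}^d g_l(u)\ge\frac12\prod_{l=1}^d g_l(v).$$

Every point of $(0,1)$ is reached from $1$ in finitely many close steps, so all the $g_l$ are positive on $(0,1]$. Now (2) yields (ii).

### Step 3. (M) implies (iii)

Fix an admissible $(j,k)$. By Step 2, the function $h=\log H_{j,k}$ is defined on $(0,1]$. We have

$$\log g_{i+1}(v)-\log g_{i+1}(u)=\log c_i-\log c_{i+1}.$$

Applying $\nabla^{j-1}$ in the index $i$ gives

$$h(v)-h(u)=\nabla^j(\log c)_k.\tag{4}$$

Let $u<v$ be close, and write $c_i=c_0(1+x_i)$. By (3), $|x_i|\le d\varepsilon\le\frac12$. Since $|\log(1+x)-x|\le x^2$ for $|x|\le\frac12$, identity (4) gives

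$$\bigl|h(v)-h(u)-\nabla^jx_k\bigr|\le2^j(d\varepsilon)^2.$$

The term $\nabla^jx_k=\nabla^jc_k/c_0$ is non-negative by (M), and it is at most $2^jd\varepsilon$. Therefore, with $K=2^dd^2$,

$$-K\varepsilon^2\le h(v)-h(u)\le K\varepsilon.\tag{5}$$

In particular, $h$ is continuous on $(0,1]$.

Now take any $0<u<v\le1$ and cut $[u,v]$ into $n$ equal pieces. Each piece has $\varepsilon\le1/(nu)$, so its endpoints are close when $n$ is large. Summing the lower bound in (5) over the pieces gives

$$h(v)-h(u)\ge-\frac{K}{nu^2}.$$

Letting $n\to\infty$ shows that $h$ is increasing. Thus $H_{j,k}=e^h$ is positive, continuous and increasing on $(0,1]$, and $H_{j,k}(1)=1$. Its limit at $0$ therefore exists, and $H_{j,k}\in\mathcal D$.

### Step 4. (iv) implies (i) and the representation (1)

Every $g_l$ occurs in $H_{d,0}\in\mathcal D$ with a non-zero exponent, so every $g_l$ is positive on $(0,1]$. Fix $u\in(0,1]$ and put $a_i=\log g_{i+1}(u)$, so that $\log H_{m,d-m}(u)=\nabla^{m-1}a_{d-m}$.

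Let $S$ be the shift, $Sa_i=a_{i+1}$. As $\nabla+S$ is the identity, the binomial theorem gives

$$a_{k-1}=(\nabla+S)^{d-k}a_{k-1}=\sum_{m=1}^{d-k+1}\binom{d-k}{m-1}\nabla^{m-1}a_{d-m}.$$

Exactly $\binom{d-k}{m-1}$ subsets of $[d]$ have size $m$ and least element $k$. Exponentiating, we obtain

$$g_k(u)=\prod_{E:\ \min E=k}H_{|E|,d-|E|}(u).\tag{6}$$

By (iv), we may define $X$ by (1). For $0<u_1\le\dots\le u_d\le1$, independence and (6) give

$$\mathbb P(X_1\le u_1,\dots,X_d\le u_d)=\prod_{E\neq\emptyset}\mathbb P\bigl(Z^E\le u_{\min E}\bigr)=\prod_{k=1}^dg_k(u_k).$$

Since $X$ is exchangeable and $C$ is symmetric, the distribution function of $X$ equals $C$ on $(0,1]^d$. In particular, $\mathbb P(X_k\le t)=t$ for $t\in(0,1]$, so the margins are uniform. Both functions therefore vanish when an argument is $0$. Hence $C$ is a copula, and it is the distribution function of $X$. ∎

**Remark.** The subdivision in Step 3 cannot be replaced by a statement about one sequence. For $c=(1,\frac12,\frac15)$, all differences $\nabla^jc_k$ are non-negative, yet $\nabla^2(\log c)_0=\log\frac45<0$. This is the gap between monotone and logarithmically monotone sequences, which separates wide-sense from narrow-sense geometric laws in discrete time [7]. By (5), the gap is of second order, so it disappears when time can be subdivided.

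## 3. The same argument without exchangeability

This section is not needed for Theorem 1. Scherer and Sloot [10] obtained a shock representation when the factors are allowed to depend on the order of the arguments. The method above proves this as well. We formulate it for distribution functions; the substitution $U_i=e^{-\tau_i}$ translates it to survival functions of lifetimes $\tau_i$.

**Theorem 2** (cf. [10]). *Let $U$ be a random vector in $(0,1]^d$ with distribution function $F$ and margins $F_i\in\mathcal D$. Suppose that for every permutation $\pi$ of $[d]$ there are real functions $g^\pi_k$ with $g^\pi_k(1)=1$ such that*

$$F(u_1,\dots,u_d)=\prod_{k=1}^dg_k^\pi(u_{\pi(k)})\quad\text{whenever }0<u_{\pi(1)}\le\dots\le u_{\pi(d)}\le1.$$

*Then $U$ has the law of $(\max_{E\ni k}Z^E)_{k\in[d]}$ for independent shocks $Z^E$ with distribution functions $H_E\in\mathcal D$.*

**Proof.** For $A\subseteq[d]$ and $0<u<v\le1$, put

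$$\delta_A(t)=\mathbb P(U_i\le t\text{ for }i\in A),\qquad c_A=\mathbb P(U_i\le u\text{ for }i\in A,\ U_i\le v\text{ for }i\notin A).$$

Choosing a permutation $\pi$ that lists $A$ first, we find

$$\delta_A=\prod_{k\le|A|}g_k^\pi,\qquad c_A\,\delta_A(v)=c_\emptyset\,\delta_A(u).\tag{7}$$

In particular, $c_{\{i\}}=c_\emptyset F_i(u)/F_i(v)$. Let $L=\sum_i\log F_i$ and $\eta=L(v)-L(u)$. The union bound and the inequality $1-y\le-\log y$ give the analogue of (3):

$$0\le c_\emptyset-c_A\le\sum_{i\in A}\bigl(c_\emptyset-c_{\{i\}}\bigr)\le\eta\,c_\emptyset.\tag{8}$$

The function $L$ is continuous and increasing on $(0,1]$. So for any $\theta>0$, every compact subinterval can be cut into finitely many pieces with $\eta\le\theta$. When $\eta\le\frac12$, (8) gives $\delta_{[d]}(u)\ge\frac12\delta_{[d]}(v)$. It follows that $\delta_A\ge\delta_{[d]}>0$ on $(0,1]$.

For a set function $f=(f_A)$ define

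$$D_Ef=\sum_{B\subseteq E}(-1)^{|B|}f_{([d]\setminus E)\cup B}.$$

For $E\ne\emptyset$, let $h_E(t)=-D_E\log\delta(t)$. By (7),

$$h_E(v)-h_E(u)=D_E\log(c/c_\emptyset).$$

The operator $D_E$ annihilates constants, and inclusion–exclusion gives

$$D_Ec=\mathbb P(U_i\le u\text{ for }i\notin E,\ u<U_i\le v\text{ for }i\in E)\ge0.$$

By (8), $|c_A/c_\emptyset-1|\le\eta$. For $\eta\le\frac12$, the estimate $|\log(1+x)-x|\le x^2$ therefore yields

$$-2^d\eta^2\le h_E(v)-h_E(u)\le2^{d+1}\eta.$$

So $h_E$ is continuous. For arbitrary $u<v$, summing over pieces with $\eta\le\theta\le\frac12$ gives

$$h_E(v)-h_E(u)\ge-2^d\theta\,\bigl(L(v)-L(u)\bigr).$$

Letting $\theta\to0$ shows that $h_E$ is increasing. As $h_E(1)=0$, the function $H_E=e^{h_E}$, extended by its limit at $0$, lies in $\mathcal D$.

Finally, Möbius inversion gives $f_A=\sum_{E\cap A=\emptyset}D_Ef$. Subtract this from the same formula for $A=\emptyset$ and take $f=\log\delta$. Since $\delta_\emptyset=1$, we get

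$$\delta_A=\prod_{E\cap A\ne\emptyset}H_E.$$

By (7), $g_k^\pi$ is then the product of the $H_E$ over those $E$ whose first element in the order $\pi$ is $\pi(k)$. Hence, on $(0,1]^d$,

$$F(u_1,\dots,u_d)=\prod_{E\ne\emptyset}H_E\Bigl(\min_{i\in E}u_i\Bigr).$$

The right side is the distribution function of the shock model. The equality extends to $[0,1]^d$ by right-continuity. ∎
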